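\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\diff}{\mathrm{d}}

\begin{document}

\title[Strong magnetic systems and the guiding-centre angle]{The normal form for strong magnetic systems on surfaces:\\ a short proof via the guiding-centre angle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Hamiltonian normal form of Asselle and Benedetti for strong magnetic fields on surfaces, including the fourth-order term that contains the Gaussian curvature. First, we show that every deformation of the angular function yields an exact normal form, whose Hamiltonian is an integral of the inverse angular velocity. Second, we measure the angle at the centre of gyration and read off the curvature from a single commutator. No expansion of the normalizing isotopy is needed. We also correct the sign of the leading term in the original statement.
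\end{abstract}

\maketitle

\section{Introduction}

Consider a closed, oriented surface $M$ carrying a \textit{magnetic system} $(g,b)$, that is, a Riemannian metric $g$ together with a function $b:M\to\R$. All objects in this paper are smooth. The trajectories of the system, called $(g,b)$-\textit{geodesics}, are the unit-speed curves whose geodesic curvature at each point equals the value of $b$ there. We are interested in \textit{strong} fields $b=\epsilon^{-1}b_1$, where $b_1$ is fixed and $\epsilon>0$ is small. Away from the zeros of $b_1$, a trajectory then turns quickly around a circle of radius approximately $\epsilon/|b_1|$, whose centre, the \textit{guiding centre}, drifts slowly.

The problem has a Hamiltonian description on the unit tangent bundle $\pi:SM\to M$. Write $\mu$ for the area form and $K$ for the Gaussian curvature of $g$, and let $\lambda_v:=g(v,\diff\pi[\,\cdot\,])$ be the Hilbert form on $SM$. The tangent lifts of $(g,\epsilon^{-1}b_1)$-geodesics are tangent to the kernel of the closed two-form
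\[
\omega_\epsilon:=\epsilon\,\diff\lambda-\pi^*(b_1\mu)\in\Omega^2(SM).
\]
A normal form for $\omega_\epsilon$ separates the fast rotation from the slow drift.

\subsection{The normal form}
\mbox{}\medskip

Given a unit vector field $W$ on an open set $U\subset M$, its \textit{angular function} $\theta:SU\to\T=\R/2\pi\Z$ is defined by
\[
v=\cos\theta(v)\,W+\sin\theta(v)\,W^\perp,
\]
where $\perp$ is the positive rotation by a right angle. We identify functions on $M$ with their pull-backs to $SM$. The following is \cite[Theorem 1.1]{AB}, with one sign corrected as explained in Remark \ref{r:sign}.

\begin{thm}\label{t:nf}
Suppose that $b_1$ has no zeros on the open set $U\subset M$, and let $\theta$ be the angular function of a unit vector field on $U$. Let $U'$ be any open set with $\overline{U'}\subset U$. Then there are $\epsilon_0>0$ and smooth families of embeddings $\Psi_\epsilon:SU'\to SU$ and of functions $H_\epsilon:SU'\to\R$, $\epsilon\in[0,\epsilon_0)$, such that $\Psi_0$ is the inclusion,
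\begin{equation}\label{e:nf}
\Psi_\epsilon^*\omega_\epsilon=\diff(H_\epsilon\,\diff\theta)-\pi^*(b_1\mu),
\end{equation}
and
\begin{equation}\label{e:H1}
H_\epsilon=\frac{\epsilon^2}{2b_1}+O(\epsilon^3).
\end{equation}
If $b_1$ is constant on $U$, then moreover
\begin{equation}\label{e:H2}
H_\epsilon=\frac{\epsilon^2}{2b_1}-\frac{\epsilon^4}{(2b_1)^3}K+O(\epsilon^5).
\end{equation}
The remainders are uniform on $SU'$ together with their derivatives of every order.
\end{thm}

\begin{rem}\label{r:sign}
In the arXiv version of \cite{AB}, both expansions begin with $-\epsilon^2/(2b_1)$. For constant $b_1$ this makes no difference: subtracting the constant $\epsilon^2/b_1$ from $H_\epsilon$ preserves \eqref{e:nf} and turns \eqref{e:H2} into the formula printed there. For general $b_1$, the printed form of \eqref{e:H1} is obtained by measuring the angle clockwise, since $(H_\epsilon,\theta)\mapsto(-H_\epsilon,-\theta)$ preserves \eqref{e:nf}. With the positively oriented angle, used both here and in \cite{AB}, the sign in \eqref{e:H1} is the only possible one unless $b_1$ is locally constant on $U'$. We prove this in Proposition \ref{p:sign}.
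\end{rem}

By \eqref{e:nf}, the magnetic flow becomes a Hamiltonian flow on $(U',b_1\mu)$ with periodic time $\theta$. The guiding centre thus drifts along the level sets of $b_1$, or along those of $K$ when $b_1$ is constant. In \cite{AB} this is used to construct trapping regions and to prove the rigidity of strong Zoll systems. The sign in \eqref{e:H1} only affects the direction of the drift, which matters for neither application.

The roles of $b_1$ and $K$ as adiabatic invariants were found by Arnold \cite{Arn97}, who worked with vector fields. The Hamiltonian normal form to second order is due to Castilho \cite[Theorem 3.1]{Cas}; see also Raymond and V\~u Ng\d{o}c \cite{RV}. Asselle and Benedetti \cite{AB} reached the fourth order using Moser's method \cite{Mos}. They look for an isotopy preserving $\theta$, expand its generator through three successive orders, adjust an auxiliary function at two of these, and recognize $K$ as the fibre average of an expression in the connection form. Benedetti, Bimmermann and Sanjay \cite{BBS} have recently generalized this method to almost K\"ahler manifolds. On a surface their setting corresponds to constant $b_1$. Their normal form uses the connection form in place of $\diff\theta$, and holds up to an error $o(\epsilon^4)$ in the two-form.

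\subsection{Choosing the angle first}
\mbox{}\medskip

We also use Moser's method, but we do not ask the isotopy to preserve $\theta$. Instead, we prescribe a deformation $\theta_\epsilon$ of the angular function and require $\theta_\epsilon\circ\Psi_\epsilon=\theta$. Evaluating Moser's equation on the magnetic vector field eliminates the unknown generator and leaves the exact formula
\[
\partial_\epsilon H_\epsilon=\frac{\epsilon}{\nu_\epsilon\circ\Psi_\epsilon},
\]
where $\nu_\epsilon$ is the rate of change of $\theta_\epsilon$ along trajectories travelled with speed $\epsilon$. Since $\nu_0=b_1$, this gives \eqref{e:H1} for every choice of $\theta_\epsilon$. To get \eqref{e:H2}, we measure the angle of the velocity after parallel transport to the guiding centre. For constant $b_1$, a three-line computation then shows that $\nu_\epsilon=b_1+\epsilon^2K/(2b_1)+O(\epsilon^3)$. The generator of $\Psi_\epsilon$ is never computed, and no fibre average is taken.

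The ingredients have classical origins. The formula above is a version of the relation between action and period \cite[Section 50]{Arn78}. Producing the action variable by flowing along the Hamiltonian vector field of the angle is the idea of Littlejohn's Darboux construction \cite{Lit}, and Lemma \ref{l:moser} recasts it as a Moser argument. Correcting the fast angle is a standard step in averaging theory \cite{Kru}. Our contribution is to make this correction explicitly and \textit{before} the symplectic construction, so that nothing remains to be averaged afterwards.

\subsection*{Structure of the paper.}
\mbox{}\medskip

Section \ref{s:pre} recalls the structure equations of a surface, which are the only geometric input. Section \ref{s:nf} contains the proof of Theorem \ref{t:nf}. Section \ref{s:sign}, which is not needed for that proof, justifies the change of sign.

\section{Preliminaries on the unit tangent bundle}\label{s:pre}

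Let $W$ be a unit vector field on $U$ with angular function $\theta$. Denote by $(e^1,e^2)$ the coframe dual to $(W,W^\perp)$ and by $\alpha:=g(\nabla W,W^\perp)$ the Levi-Civita connection form. Cartan's structure equations \cite[Chapter 5]{dC} read
\[
\diff e^1=\alpha\wedge e^2,\qquad \diff e^2=-\alpha\wedge e^1,\qquad \diff\alpha=-K\mu.
\]
Omitting pull-backs by $\pi$, we have on $SU$ the coframe
\[
\lambda=\cos\theta\,e^1+\sin\theta\,e^2,\qquad \eta:=-\sin\theta\,e^1+\cos\theta\,e^2,\qquad \tau:=\diff\theta+\alpha.
\]
It satisfies $\lambda\wedge\eta=\pi^*\mu$, and differentiation gives
\begin{equation}\label{e:str}
\diff\lambda=\tau\wedge\eta,\qquad \diff\eta=-\tau\wedge\lambda,\qquad \diff\tau=-K\lambda\wedge\eta.
\end{equation}

Let $(X,Y,V)$ be the frame dual to $(\lambda,\eta,\tau)$. Thus $X$ and $Y$ are the horizontal lifts of $v$ and $v^\perp$, and $V$ generates the rotation of the fibres. We let vector fields act as derivations also on $\T$-valued functions, so that for instance $Y\theta=\diff\theta(Y)$ is a real function. For elements $A,B$ of the frame and $\xi$ of the coframe we have $\xi([A,B])=-\diff\xi(A,B)$. Hence \eqref{e:str} and the definition of $\tau$ yield
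\begin{equation}\label{e:br}
[V,Y]=-X,\qquad [X,Y]=KV,\qquad V\theta=1.
\end{equation}

The first equation in \eqref{e:str} also shows that
\begin{equation}\label{e:omega}
\omega_\epsilon=(\epsilon\tau-b_1\lambda)\wedge\eta.
\end{equation}
Where $b_1\neq0$, the two factors are linearly independent for every $\epsilon\in\R$. Both vanish on the \textit{magnetic vector field} $F_\epsilon:=b_1V+\epsilon X$. Therefore,
\begin{equation}\label{e:ker}
\ker\omega_\epsilon=\R F_\epsilon,\qquad \lambda(F_\epsilon)=\epsilon.
\end{equation}

\section{The proof of the normal form}\label{s:nf}

Let $U$, $U'$ and $\theta$ be as in Theorem \ref{t:nf}. We begin by associating a normal form with an arbitrary deformation of $\theta$.

\begin{lem}\label{l:moser}
Let $\theta_\epsilon:SU\to\T$, $\epsilon\in\R$, be a smooth family with $\theta_0=\theta$, and put $\nu_\epsilon:=F_\epsilon\theta_\epsilon$. Then there are $\epsilon_0>0$ and a smooth family of embeddings $\Psi_\epsilon$, $|\epsilon|\leq\epsilon_0$, of a neighborhood of $S\overline{U'}$ into $SU$, such that $\Psi_0$ is the inclusion and \eqref{e:nf} holds with
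\begin{equation}\label{e:H}
H_\epsilon=\int_0^\epsilon\frac{s}{\nu_s\circ\Psi_s}\,\diff s.
\end{equation}
\end{lem}

\begin{proof}
Choose an open set $U''\supset\overline{U'}$ with $\overline{U''}\subset U$. Since $\nu_0=b_1$ and $S\overline{U''}$ is compact, $\nu_\epsilon$ has no zeros on $SU''$ for small $|\epsilon|$. Set $h_\epsilon:=\epsilon/\nu_\epsilon$. We claim that there is a unique vector field $Z_\epsilon$ on $SU''$ with
\begin{equation}\label{e:Z}
\iota_{Z_\epsilon}\omega_\epsilon=h_\epsilon\,\diff\theta_\epsilon-\lambda,\qquad \diff\theta_\epsilon(Z_\epsilon)=-\partial_\epsilon\theta_\epsilon.
\end{equation}
Indeed, by \eqref{e:ker} the one-form $h_\epsilon\diff\theta_\epsilon-\lambda$ vanishes on $F_\epsilon$, which spans $\ker\omega_\epsilon$. So the first equation is solvable at every point, uniquely up to a multiple of $F_\epsilon$. The second equation fixes this multiple, because $\diff\theta_\epsilon(F_\epsilon)=\nu_\epsilon\neq0$. As the unique solution of a smooth linear system, $Z_\epsilon$ is smooth in $\epsilon$ and in the point.

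By compactness, the flow $\Psi_\epsilon$ of the $\epsilon$-dependent field $Z_\epsilon$, starting at the inclusion, exists on a neighborhood of $S\overline{U'}$ for $|\epsilon|\leq\epsilon_0$, if $\epsilon_0>0$ is small. The second equation in \eqref{e:Z} says that $\partial_\epsilon(\theta_\epsilon\circ\Psi_\epsilon)=0$, so $\theta_\epsilon\circ\Psi_\epsilon=\theta$. Cartan's formula and the first equation then give
\[
\partial_\epsilon(\Psi_\epsilon^*\omega_\epsilon)=\Psi_\epsilon^*\diff(\lambda+\iota_{Z_\epsilon}\omega_\epsilon)=\Psi_\epsilon^*\diff(h_\epsilon\,\diff\theta_\epsilon)=\diff\big((h_\epsilon\circ\Psi_\epsilon)\,\diff\theta\big).
\]
Integrating in $\epsilon$ and using $\omega_0=-\pi^*(b_1\mu)$, we obtain \eqref{e:nf} and \eqref{e:H}.
\end{proof}

It remains to choose the angle. The flow of $Y$ parallel transports $v$ along the geodesic in the direction $v^\perp$, and at time $r=\epsilon/b_1$ it reaches the approximate centre of gyration. We use the second-order Taylor polynomial of $\theta$ along this flow.

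\begin{lem}\label{l:angle}
For every $r\in\R$,
\[
(V+rX)\Big(\theta+rY\theta+\frac{r^2}{2}Y^2\theta\Big)=1+\frac{r^2}{2}K+\frac{r^3}{2}XY^2\theta.
\]
\end{lem}

\begin{proof}
The terms of degree $0$ and $3$ in $r$ agree. By \eqref{e:br} we have $VY=YV-X$ and $V\theta=1$, whence
\[
VY\theta=-X\theta,\qquad VY^2\theta=-YX\theta-XY\theta.
\]
So the coefficient of $r$ on the left is $VY\theta+X\theta=0$, and that of $r^2$ is
\[
XY\theta+\tfrac12VY^2\theta=\tfrac12[X,Y]\theta=\tfrac12K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nf}]
Apply Lemma \ref{l:moser} to
\[
\theta_\epsilon:=\theta+\frac{\epsilon}{b_1}Y\theta+\frac{\epsilon^2}{2b_1^2}Y^2\theta.
\]
This gives \eqref{e:nf}. Since $\nu_0\circ\Psi_0=b_1$, the integrand in \eqref{e:H} is $s/b_1+O(s^2)$, which proves \eqref{e:H1}.

If $b_1$ is constant on $U$, we use Lemma \ref{l:angle} with $r=s/b_1$. As $F_s=b_1(V+rX)$, we find
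\[
\nu_s=b_1\Big(1+\frac{s^2}{2b_1^2}K+O(s^3)\Big).
\]
Because $K\circ\Psi_s=K+O(s)$, the integrand in \eqref{e:H} is now
\[
\frac{s}{b_1}-\frac{s^3}{2b_1^3}K+O(s^4),
\]
and \eqref{e:H2} follows by integration. Finally, $H_\epsilon$ is jointly smooth in $\epsilon$ and in the point on the compact set $[0,\epsilon_0]\times S\overline{U'}$. By Taylor's theorem, the remainders are uniform together with all their derivatives along $SU'$.
\end{proof}

\section{The sign of the leading term}\label{s:sign}

We now show that the coefficient of $\epsilon^2$ in \eqref{e:H1} does not depend on the construction, up to additive constants.

\begin{prop}\label{p:sign}
Let $\Psi_\epsilon:SU'\to SU$ and $H_\epsilon:SU'\to\R$ be any smooth families of embeddings and functions satisfying \eqref{e:nf}, with $\Psi_0$ the inclusion. If $H_\epsilon=\epsilon^2k+o(\epsilon^2)$ for a function $k:U'\to\R$, then $k-1/(2b_1)$ is locally constant. In particular, $k=-1/(2b_1)$ can occur only if $b_1$ is locally constant on $U'$.
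\end{prop}

\begin{proof}
All estimates below are locally uniform. By smoothness, $\diff H_\epsilon=O(\epsilon^2)$ and $\partial_\epsilon H_\epsilon=2\epsilon k+O(\epsilon^2)$. Put $V_\epsilon:=\diff\Psi_\epsilon[V]$. Contracting \eqref{e:nf} with $V$ shows that
\begin{equation}\label{e:V}
\omega_\epsilon(V_\epsilon,\cdot\,)=O(\epsilon^2).
\end{equation}
Evaluating on $Y$ and using \eqref{e:omega}, we get $(\epsilon\tau-b_1\lambda)(V_\epsilon)=O(\epsilon^2)$. Since $\tau(V_\epsilon)=1+O(\epsilon)$, it follows that $\lambda(V_\epsilon)=\epsilon/b_1+O(\epsilon^2)$.

Let $Z_\epsilon$ be the generator of $\Psi_\epsilon$. The derivative of \eqref{e:nf} in $\epsilon$ says that the one-form
\[
\xi_\epsilon:=\Psi_\epsilon^*(\lambda+\iota_{Z_\epsilon}\omega_\epsilon)-\partial_\epsilon H_\epsilon\,\diff\theta
\]
is closed. By Stokes' theorem, its integral over the fibre $\pi^{-1}(q)$ is constant as $q$ varies in a connected component of $U'$. On the other hand, \eqref{e:V} and the estimate for $\lambda(V_\epsilon)$ give
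\[
\xi_\epsilon(V)=\epsilon\,(b_1^{-1}-2k)+O(\epsilon^2).
\]
We conclude by integrating over the fibre, dividing by $2\pi\epsilon$ and letting $\epsilon\to0$.
\end{proof}

\begin{rem}
The fourth-order term can be checked against the case where $K$ and $b_1>0$ are both constant. The ratio $\epsilon/\nu_\epsilon$ is the arc-length travelled per unit of angle. For small $\epsilon$ the trajectories are circles, and their length divided by $2\pi$ is
\[
\frac{\epsilon}{\sqrt{b_1^2+\epsilon^2K}}=\frac{\epsilon}{b_1}-\frac{\epsilon^3}{2b_1^3}K+O(\epsilon^5),
\]
in agreement with the derivative of \eqref{e:H2}. The sign of the curvature term in \eqref{e:H2} is the one in \cite{AB}. The expansion displayed in the introduction of \cite{BBS} has the same leading term as ours, but the opposite sign in front of the curvature.
\end{rem}

\end{document}
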